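\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Blow-up of all nonzero solutions of the cubic Camassa-Holm equation and of generic solutions of its integrable two-component extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strong solutions on the line of the two-component cubic Camassa-Holm system of Song, Qu and Qiao. For initial momenta in $H^s\cap L^1$, $s>\frac12$, we prove finite time blow-up whenever the quadratic conserved quantity is nonzero, with an explicit bound on the lifespan. No condition on signs or slopes is needed. If one of the two momenta has a fixed sign, the only global solutions in this class are the stationary ones. For the scalar reduction, the Fokas-Olver-Rosenau-Qiao equation, every nonzero initial momentum in $H^s$, integrable or not, leads to blow-up in finite time. We also describe the blow-up rate for integrable momenta.
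\end{abstract}

\section{Introduction}

For the Camassa-Holm (CH) equation \cite{CH}
$$m_t+um_x+2u_xm=0,\quad m=u-u_{xx},$$
global existence and wave breaking both occur for large sets of decaying data. A momentum of one sign produces a global solution \cite{CE}. McKean \cite{McK} used the integrable structure to show that breakdown is decided by the order in which the positive and negative parts of the momentum are placed on the line; see \cite{CH26} for a recent treatment.

Less is known about the cubic CH equation, or Fokas-Olver-Rosenau-Qiao (FORQ) equation \cite{Fo,Fu,OR,Q},
\begin{equation}\label{forq}
m_t+\big((u^2-u_x^2)m\big)_x=0,\quad m=u-u_{xx}.
\end{equation}
Gui, Liu, Olver and Qu \cite{GLOQ} found that even a nonnegative momentum can blow up. Further sufficient conditions, some of which allow $m$ to change sign, are given in \cite{LOQZ,CLQZ,GL}. For example, Gao and Liu \cite{GL} obtain blow-up for compactly supported $m_0$ if $m_0u_{0,x}<0$ and $|m_0|u_{0,x}^2>\frac12\|m_0\|_{L^1}^3$ at some point.

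Song, Qu and Qiao \cite{SQQ} embedded Eq.\eqref{forq}, as the case $v\equiv u$, in an integrable two-component system (the SQQ system). Its Cauchy problem reads
\begin{equation}\label{sqq}
\left\{\begin{array}{l}
m_t+(Wm)_x=0,\quad n_t+(Wn)_x=0,\\
W=(u+u_x)(v-v_x),\quad m=u-u_{xx},\quad n=v-v_{xx},\\
m(0,x)=m_0(x),\quad n(0,x)=n_0(x),
\end{array}\right.
\end{equation}
where all functions are real and $x\in\R$. Among its conserved quantities are
$$H_1=\int_\R m\,dx,\qquad H_2=\int_\R n\,dx,$$
$$H_3=\int_\R m(v-v_x)\,dx,\qquad H_4=\int_\R (u+u_x)(v-v_x)^2m\,dx.$$
Yan, Qiao and Zhang \cite[Theorem 4.3]{YQZ} proved that the solution blows up if $m_0,n_0\in H^s\cap L^1$, $s>\frac12$, are nonnegative, are both positive at a point $x_0$, and satisfy
\begin{equation}\label{slope}
W_x(0,x_0)<-\sqrt{3(H_1+H_2)^3(m_0+n_0)(x_0)}.
\end{equation}
Other blow-up results for this system and its generalizations are in \cite{ZY,WY}, and Karlsen and Rybalko \cite{KR} carried the local-in-space criterion over to $C^k\cap W^{k,1}$. In the opposite direction, Zhang and Yin \cite{ZY} proved global existence when the supports of $m_0$ and $n_0$ are suitably ordered. To our knowledge, the available blow-up theorems for \eqref{forq} and \eqref{sqq} all require an inequality on the data at some point, as in \eqref{slope}. They leave open whether, for instance, a wide and flat positive profile can exist for all time.

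The aim of this paper is to remove such conditions. For data in $H^s\cap L^1$ we show that $H_3\neq0$ alone forces blow-up, and we bound the lifespan (see Theorem \ref{t:main} below). This condition defines an open dense set. It holds for all the data admitted in \cite[Theorem 4.3]{YQZ}, even after \eqref{slope} is deleted. When one of $m_0,n_0$ has a fixed sign, we obtain a necessary and sufficient condition: the solution is global exactly when $W(0,\cdot)\equiv0$ (see Theorem \ref{t:sign} below). For Eq.\eqref{forq} we show that zero is the only global solution with $m_0\in H^s$, $s>\frac12$ (see Theorem \ref{t:forq} below).

The proofs use the Lax pair in place of a differential inequality for $W_x$. An eigenfunction with eigenvalue $z$ has to travel with mean velocity $\re\frac1{2z}$. If the momenta are integrable, it also has to stay, up to a bounded distance, between two characteristics which can be chosen as slow as we please. This limits the lifespan. For Eq.\eqref{forq} without integrability, we show that the fastest eigenvalues of a global solution would split off a polynomial factor of the Wronskian, and that a positivity property of the spectral problem excludes such a factor. The idea of passing to limits of Jost solutions along rays, as entire functions of $z$, comes from the work of Eckhardt and Teschl \cite{ET} on long-time asymptotics for the CH equation. For multipeakons of the SQQ system, the spectral problem and its time evolution were studied by Chang, Hu and Szmigielski \cite{CHS}.

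Section 2 recalls the local theory. Section 3 constructs the Jost solutions and follows them in time. The blow-up theorems and the blow-up rate are proved in Section 4.

\section{Local well-posedness}

We collect here the known facts about the system \eqref{sqq} that will be used. All function spaces are over $\R$ unless indicated otherwise. Put
$$a\triangleq u+u_x=\int_x^\infty e^{x-y}m\,dy,\qquad b\triangleq v-v_x=\int_{-\infty}^xe^{y-x}n\,dy.$$
Then
\begin{equation}\label{ab}
a_x=a-m,\qquad b_x=n-b,\qquad W=ab,\qquad M\triangleq W_x=an-bm.
\end{equation}

\begin{theorem}[\cite{YQZ,ZY}]\label{t:lwp}
Let $m_0,n_0\in H^s$, $s>\frac12$. The system \eqref{sqq} has a unique maximal solution $m,n\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$, $0<T\le\infty$. If $T<\infty$, then $\|m(t)\|_{L^\infty}+\|n(t)\|_{L^\infty}$ is unbounded on $[0,T)$.
\end{theorem}

From now on $s>\frac12$, and $T$ denotes this maximal time. The characteristics are defined by $q_t=W(t,q)$, $q(0,\xi)=\xi$.

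\begin{lemma}[{\cite[Lemmas 4.3 and 4.4]{YQZ}}]\label{l:flow}
The map $q$ belongs to $C^1([0,T)\times\R)$, and each $q(t,\cdot)$ is an increasing diffeomorphism of $\R$. Its derivative $J\triangleq q_\xi>0$ satisfies
$$J_t=M(t,q)J,\qquad m(t,q)J=m_0,\qquad n(t,q)J=n_0.$$
\end{lemma}

Since $a,b\in C([0,T);H^{s+1})\cap C^1([0,T);H^s)$, the functions $\alpha\triangleq a(t,q)$ and $\beta\triangleq b(t,q)$ are $C^1$ in $(t,\xi)$. For the same reason $\alpha$, $\beta$ and $q-\xi$ tend to zero as $|\xi|\to\infty$, uniformly on compact subintervals of $[0,T)$. Lemma \ref{l:flow} and \eqref{ab} give
\begin{equation}\label{lag}
q_t=\alpha\beta,\quad J_t=\alpha n_0-\beta m_0,\quad \alpha_\xi=J\alpha-m_0,\quad \beta_\xi=n_0-J\beta.
\end{equation}
A change of variables gives
\begin{equation}\label{albe}
\alpha=\int_\xi^\infty e^{q(t,\xi)-q(t,\eta)}m_0(\eta)\,d\eta,\qquad
\beta=\int_{-\infty}^\xi e^{q(t,\eta)-q(t,\xi)}n_0(\eta)\,d\eta,
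\end{equation}
and, for every interval $I$,
\begin{equation}\label{mass}
\int_{q(t,I)}|m|\,dx=\int_I|m_0|\,d\xi,\qquad \int_{q(t,I)}|n|\,dx=\int_I|n_0|\,d\xi.
\end{equation}
In particular the $L^1$ norms of $m$ and $n$ are conserved, as noted in \cite{ZY}.

\section{The spectral problem}

We write the spatial part of the Lax pair of \cite{SQQ} in the form
\begin{equation}\label{sp}
\Psi_x=\begin{pmatrix}\frac12&-zm\\ n&-\frac12\end{pmatrix}\Psi,\qquad z\in\C.
\end{equation}
The matrix is traceless, so the determinant of two solutions does not depend on $x$. We look for solutions
$$\Psi_-=e^{x/2}\begin{pmatrix}f_-\\ g_-\end{pmatrix},\qquad
\Psi_+=e^{-x/2}\begin{pmatrix}zg_+\\ f_+\end{pmatrix}$$
by means of the integral equations
\begin{equation}\label{volt}
\begin{aligned}
f_-&=1-z\int_{-\infty}^xmg_-\,dy,&\qquad g_-&=\int_{-\infty}^xe^{y-x}nf_-\,dy,\\
f_+&=1-z\int_x^\infty ng_+\,dy,& g_+&=\int_x^\infty e^{x-y}mf_+\,dy.
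\end{aligned}
\end{equation}
For an interval $I$, set $D_0(I)\triangleq1$ and
$$D_k(I)\triangleq\int_{y_1<x_1<\dots<y_k<x_k}\ \prod_{j=1}^ke^{y_j-x_j}n(y_j)m(x_j)\,dy_j\,dx_j,$$
$$K(I)\triangleq\iint_{y<x}e^{y-x}|n(y)m(x)|\,dy\,dx,$$
where all variables range over $I$. We write $I_-(x)=(-\infty,x)$, $I_+(x)=(x,\infty)$ and $D_k=D_k(\R)$.

\begin{lemma}\label{l:jost}
Let $m,n\in L^2$.

(i) The equations \eqref{volt} have solutions which are bounded in $x$, entire in $z$ and, for fixed $(x,z)$, continuous in $(m,n)\in L^2\times L^2$. They satisfy $g_\pm\to0$ as $|x|\to\infty$, and
\begin{equation}\label{near1}
|f_\pm(x,z)-1|\le e^{|z|K(I_\pm(x))}-1.
\end{equation}

(ii) $\Psi_-$ is the only solution of \eqref{sp} with $e^{-x/2}\Psi\to(1,0)^{\top}$ as $x\to-\infty$, and $\Psi_+$ is the only one with $e^{x/2}\Psi\to(0,1)^{\top}$ as $x\to+\infty$.

(iii) The Wronskian $D(z)\triangleq\det(\Psi_-,\Psi_+)$ satisfies
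\begin{equation}\label{D}
D(z)=f_-f_+-zg_-g_+=\lim_{x\to+\infty}f_-(x,z)=\sum_{k\ge0}(-z)^kD_k,
\end{equation}
\begin{equation}\label{trace}
D_1=H_3,\qquad D_1^2-2D_2=2H_4=2\int_\R a^2bn\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Young's inequality gives $K(I)\le\|m\|_{L^2(I)}\|n\|_{L^2(I)}$. Permuting the $k$ pairs $(y_j,x_j)$ produces $k!$ disjoint regions, so $|D_k(I)|\le K(I)^k/k!$. Define
$$f_\pm(x,z)=\sum_{k\ge0}(-z)^kD_k(I_\pm(x)),$$
and define $g_\pm$ by \eqref{volt}. Termwise integration verifies the equations for $f_\pm$, and \eqref{near1} follows from the bound on $D_k(I)$. Each $D_k(I)$ comes from a bounded multilinear form on $L^2$, and the series converges uniformly for $(z,m,n)$ in bounded sets. This gives analyticity and continuity. Each $g_\pm$ is a convolution of two $L^2$ functions and hence vanishes at infinity. This proves (i).

If $\Psi$ has the same behavior at $-\infty$ as $\Psi_-$, then the constant $\det(\Psi,\Psi_-)$ is $O(e^x)$ as $x\to-\infty$, and so is zero. Thus $\Psi$ is a multiple of $\Psi_-$, and the factor is $1$. The same argument applies to $\Psi_+$, which proves (ii).

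Letting $x\to+\infty$ in the Wronskian gives \eqref{D}, and $D_1=\int mb\,dx=H_3$. The number $D_1^2-2D_2$ is the integral of $\prod_{j=1}^2e^{y_j-x_j}n(y_j)m(x_j)$ over all pairs of intervals $(y_1,x_1)$, $(y_2,x_2)$ which intersect. By symmetry it is twice the integral over $\{y_1<x_1,\ y_2<x_1<x_2\}$. Integrating in $y_1,y_2,x_2$ first, we obtain $2\int ab^2m\,dx=2H_4$. Finally, $\int(a^2bn-ab^2m)\,dx=\int WW_x\,dx=0$.
\end{proof}

We now apply this construction to a solution of \eqref{sqq} at each time. Working along the characteristics avoids any derivative of $m$ or $n$.

\begin{lemma}\label{l:evol}
Let $m_0,n_0\in H^s$. Then $D$ does not depend on $t\in[0,T)$. If $z_0$ is a zero of $D$ of multiplicity $\ell$, there is a function $c(z)$, holomorphic and nonzero near $z_0$, such that for every $(t,x)\in[0,T)\times\R$ the two functions
\begin{equation}\label{couple}
f_--c(z)e^{\frac t{2z}-x}zg_+\qquad\text{and}\qquad g_--c(z)e^{\frac t{2z}-x}f_+
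\end{equation}
vanish at $z=z_0$ to order at least $\ell$.
\end{lemma}

\begin{proof}
For $z\ne0$ put
$$U\triangleq\begin{pmatrix}\frac J2&-zm_0\\ n_0&-\frac J2\end{pmatrix},\qquad
V\triangleq\begin{pmatrix}-\frac1{4z}&\frac\alpha2\\[2pt] -\frac\beta{2z}&\frac1{4z}\end{pmatrix}.$$
By \eqref{lag},
\begin{equation}\label{zc}
UV-VU=\frac12\begin{pmatrix}\beta m_0-\alpha n_0&J\alpha-m_0\\ (J\beta-n_0)/z&\alpha n_0-\beta m_0\end{pmatrix}=V_\xi-U_t.
\end{equation}
For each $\xi$, let $\Phi_\pm$ solve $\Phi_t=V\Phi$ with $\Phi_\pm(0,\xi)=\Psi_\pm(0,\xi)$. Since $V$ and the initial values are $C^1$, we may differentiate this equation in $\xi$. By \eqref{zc}, the vector $Y=\Phi_\xi-U\Phi$ satisfies $Y_t=VY$. It vanishes at $t=0$, hence for all $t$. Therefore $\Phi_\pm$, as functions of $x=q(t,\xi)$, solve \eqref{sp} at time $t$.

As $|\xi|\to\infty$, we have $V\to\mathrm{diag}(-\frac1{4z},\frac1{4z})$ and $q-\xi\to0$, locally uniformly in time. Hence $e^{-q/2}\Phi_-\to(e^{-t/(4z)},0)^\top$ at $-\infty$ and $e^{q/2}\Phi_+\to(0,e^{t/(4z)})^\top$ at $+\infty$. Lemma \ref{l:jost}(ii) yields
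\begin{equation}\label{Phi}
\Phi_\pm(t,\xi)=e^{\pm\frac t{4z}}\Psi_\pm(t,q(t,\xi)).
\end{equation}
Thus $D=\det(\Phi_-,\Phi_+)$, which is constant in $t$ because $V$ is traceless.

Since $D(0)=1$, we have $z_0\neq0$. Choose a component $\Psi_{+,i}(0,0,z)$ which is nonzero at $z_0$, and set $c(z)=\Psi_{-,i}(0,0,z)/\Psi_{+,i}(0,0,z)$. At $(t,\xi)=(0,0)$, one component of $\Phi_--c\Phi_+$ is zero and the other is $\pm D/\Psi_{+,i}$. So this vector is $O((z-z_0)^\ell)$, and $c(z_0)\ne0$ because $\Psi_-\neq0$. The value of $\Phi_--c\Phi_+$ at any other $(t,\xi)$ is obtained by solving $\Phi_\xi=U\Phi$ and $\Phi_t=V\Phi$, that is, by applying a matrix which is holomorphic in $z\ne0$. It is therefore also $O((z-z_0)^\ell)$. In view of \eqref{Phi}, this is the assertion about \eqref{couple}.
\end{proof}

To locate zeros of $D$ we use a consequence of the classical Poisson-Jensen formula. For this formula and for Hadamard's factorization theorem, see \cite{Le}.

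\begin{lemma}\label{l:pj}
Let $F$ be entire with $F(0)=1$, and let $L(R)\triangleq\log\max_{|z|\le R}|F(z)|$. If $\sigma\ge0$ and $\re(1/z_j)\le\sigma$ for every zero $z_j$ of $F$, then
$$-\re F'(0)\le\Big(2\sigma+\frac4R\Big)L(R)\qquad\text{for all }R>0.$$
\end{lemma}

\begin{proof}
By continuity we may assume that $F$ has no zero on $|z|=R$. Differentiating the Poisson-Jensen formula at the origin gives
$$-F'(0)=\sum_{|z_j|<R}\frac1{z_j}\Big(1-\frac{|z_j|^2}{R^2}\Big)-\frac1{\pi R}\int_0^{2\pi}e^{-i\varphi}\log|F(Re^{i\varphi})|\,d\varphi,$$
where zeros are counted with multiplicity. Jensen's formula gives
$$0\le\sum_{|z_j|<R}\log\frac R{|z_j|}=\frac1{2\pi}\int_0^{2\pi}\log|F(Re^{i\varphi})|\,d\varphi\le L(R).$$
Since $0\le1-r^2\le2\log(1/r)$ for $0<r\le1$, the sum in the first formula has real part at most $2\sigma L(R)$. Since the mean of $\log|F|$ on the circle is nonnegative, the mean of $\big|\log|F|\big|$ is at most $2L(R)$. The integral term therefore has modulus at most $4L(R)/R$.
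\end{proof}

\section{Blow-up}

We treat first the system \eqref{sqq} with integrable momenta, then Eq.\eqref{forq} with arbitrary $H^s$ data, and finally the blow-up rate. For integrable data we write
$$\mu\triangleq\|m_0\|_{L^1},\qquad\nu\triangleq\|n_0\|_{L^1},\qquad\Lambda\triangleq\mu\nu.$$
If $\Lambda=0$, then $D\equiv1$ and the solution is stationary. Otherwise the Jost solutions obey the following bounds, uniformly in time.

\begin{lemma}\label{l:L1}
Let $m_0,n_0\in H^s\cap L^1$, $\Lambda>0$ and $z\ne0$. Put $\kappa\triangleq(|z|\mu/\nu)^{1/2}$. Then on $[0,T)\times\R$,
$$\max\big\{|f_-|,\ \kappa|g_-|,\ |f_+|,\ \kappa^{-1}|zg_+|\big\}\le e^{\sqrt{\Lambda|z|}}.$$
In particular, $|D(z)|\le e^{\sqrt{\Lambda|z|}}$.
\end{lemma}

\begin{proof}
Let $N_-=|f_-|^2+\kappa^2|g_-|^2$ and $N_+=|f_+|^2+\kappa^{-2}|zg_+|^2$. By \eqref{volt},
$$f_{-,x}=-zmg_-,\quad g_{-,x}=nf_--g_-,\quad f_{+,x}=zng_+,\quad g_{+,x}=g_+-mf_+.$$
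Hence $\partial_xN_-\le\rho N_-$ and $-\partial_xN_+\le\rho N_+$, where $\rho=\kappa^{-1}|z||m|+\kappa|n|$. We have $N_\pm\to1$ as $x\to\pm\infty$, and $\int_\R\rho\,dx=2\sqrt{\Lambda|z|}$ by \eqref{mass}. Gronwall's inequality and \eqref{D} finish the proof.
\end{proof}

This leads to a spectral criterion for blow-up.

\begin{theorem}\label{t:spec}
Let $m_0,n_0\in H^s\cap L^1$. Suppose that $D$ has a zero $z_0$ with $|\re(1/z_0)|\ge\sigma>0$. Choose $\xi_\pm\in\R$ such that
\begin{equation}\label{tails}
\nu\int_{\xi_+}^\infty|m_0|\,dx\le\frac\sigma4,\qquad\mu\int_{-\infty}^{\xi_-}|n_0|\,dx\le\frac\sigma4.
\end{equation}
Then
$$T\le\frac4\sigma\Big(\xi_+-\xi_-+2\sqrt{\Lambda/\sigma}+\log4\Big)<\infty.$$
\end{theorem}

\begin{proof}
Let $0\le t<T$ and $q_\pm(t)=q(t,\xi_\pm)$. As $q(t,\cdot)$ is increasing, the exponentials in \eqref{albe} are at most $1$. So \eqref{tails} gives $|\alpha\beta|\le\sigma/4$ at $\xi_\pm$, and
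\begin{equation}\label{slow}
|q_\pm(t)-\xi_\pm|\le\frac{\sigma t}4.
\end{equation}
Next, $K(I)\le\|m\|_{L^1(I)}\|n\|_{L^1(I)}$, so that \eqref{mass} and \eqref{tails} give $K(I_\pm(q_\pm(t)))\le\sigma/4$ at time $t$. Since $|z_0|\le1/\sigma$, it follows from \eqref{near1} that
\begin{equation}\label{half}
|f_\pm(t,q_\pm(t),z_0)|\ge2-e^{1/4}>\frac12.
\end{equation}

Put $\gamma(t)=c(z_0)e^{t/(2z_0)}$. By Lemma \ref{l:evol}, at $z=z_0$ we have
$$e^xf_-=\gamma(t)z_0g_+,\qquad e^xg_-=\gamma(t)f_+.$$
Evaluate the first identity at $x=q_-(t)$ and the second at $x=q_+(t)$. With $E=e^{\sqrt{\Lambda/\sigma}}$, Lemma \ref{l:L1} and \eqref{half} give
$$\tfrac12e^{q_-(t)}\le|\gamma(t)|\kappa E,\qquad\tfrac12|\gamma(t)|\le e^{q_+(t)}E/\kappa.$$
Together with \eqref{slow}, this shows that
$$\xi_--\frac{\sigma t}4-\log(2E)\le\log\big(\kappa|\gamma(t)|\big)\le\xi_++\frac{\sigma t}4+\log(2E).$$
Comparing these bounds at time $t$ and at time $0$, we find
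$$\frac{\sigma t}2\le\Big|\log\frac{|\gamma(t)|}{|\gamma(0)|}\Big|\le\xi_+-\xi_-+2\log(2E)+\frac{\sigma t}4.$$
This holds for every $t<T$, and the theorem follows.
\end{proof}

The next theorem expresses the criterion directly in terms of the data.

\begin{theorem}\label{t:main}
Let $m_0,n_0\in H^s\cap L^1$ with $s>\frac12$.

(i) If
$$H_3=\iint_{y<x}e^{y-x}n_0(y)m_0(x)\,dy\,dx\ne0,$$
then the solution of \eqref{sqq} blows up in finite time. More precisely, put $\theta\triangleq|H_3|/\Lambda\in(0,1]$ and choose $\xi_\pm$ with
$$\int_{\xi_+}^\infty|m_0|\,dx\le\frac{\theta^2\mu}{128},\qquad\int_{-\infty}^{\xi_-}|n_0|\,dx\le\frac{\theta^2\nu}{128}.$$
Then
\begin{equation}\label{life}
T\le\frac{128}{\theta^2\Lambda}\Big(\xi_+-\xi_-+\frac{13}\theta\Big).
\end{equation}

(ii) If $T=\infty$, then $D_{2k+1}=0$ and $D_{2k}\ge0$ for all $k\ge0$. In particular, $H_4>0$ also implies blow-up in finite time.
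\end{theorem}

\begin{proof}
(i) Let $\sigma_*$ be the maximum of $|\re(1/z_j)|$ over the zeros of $D$, with $\sigma_*=0$ if there are none. The maximum exists because the zeros have no finite accumulation point. Apply Lemma \ref{l:pj} to $F(z)=D(\pm z)$, with the sign chosen so that $-F'(0)=|H_3|$, and take $R=64\Lambda/H_3^2$. Lemma \ref{l:L1} gives $L(R)\le8\Lambda/|H_3|$, and so
$$|H_3|\le\frac{16\Lambda\sigma_*}{|H_3|}+\frac{|H_3|}2.$$
Thus $\sigma_*\ge\theta^2\Lambda/32$, and Theorem \ref{t:spec} applies with $\sigma=\theta^2\Lambda/32$. Since $2\sqrt{32}+\log4<13$ and $\theta\le1$, we obtain \eqref{life}.

(ii) By Theorem \ref{t:spec}, all zeros of $D$ are purely imaginary. They come in pairs $\pm i\rho_j$ because $D$ has real coefficients. The order of $D$ is at most $\frac12$ by Lemma \ref{l:L1}, so Hadamard's theorem gives
$$D(z)=\prod_j\big(1+z^2/\rho_j^2\big),$$
where the product may be finite or empty. This proves the claims on $D_k$. By \eqref{trace}, $H_4=-D_2\le0$.
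\end{proof}

\begin{remark}
(1) If $m_0,n_0\ge0$ are both positive at some point, then $H_3>0$. Hence \eqref{slope} is not needed for blow-up in \cite[Theorem 4.3]{YQZ}. When \eqref{slope} does hold, the bound on $T$ given there may be smaller than \eqref{life}.

(2) Since $H_3$ is a nonzero continuous bilinear form, the data covered by part (i) form an open dense subset of $(H^s\cap L^1)^2$.
\end{remark}

A sign condition on just one component allows us to settle the degenerate case as well.

\begin{theorem}\label{t:sign}
Let $m_0,n_0\in H^s\cap L^1$ with $s>\frac12$, and suppose that at least one of them does not change sign. Then $T=\infty$ if and only if
$$W_0\triangleq(u_0+u_{0,x})(v_0-v_{0,x})\equiv0,$$
and in that case $(m,n)\equiv(m_0,n_0)$.
\end{theorem}

\begin{proof}
If $W_0\equiv0$, then $(m_0,n_0)$ is a stationary solution, and uniqueness applies.

Conversely, let $T=\infty$. The pair $(n(t,-x),-m(t,-x))$ also solves the system, with velocity $-W(t,-x)$. We may therefore assume that $n_0$ does not change sign. By Lemma \ref{l:flow}, neither does $n(t,\cdot)$, and so $bn>0$ wherever $n\ne0$. On the other hand, \eqref{trace}, Lemma \ref{l:evol} and Theorem \ref{t:main}(ii) give $\int a^2bn\,dx\le0$ at all times. Hence $an\equiv0$, that is,
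\begin{equation}\label{an}
\alpha(t,\xi)n_0(\xi)=0\qquad\text{for all }t\ge0,\ \xi\in\R.
\end{equation}

Set
$$A\triangleq e^{-q}\alpha=\int_\xi^\infty e^{-q}m_0\,d\eta,\qquad B\triangleq e^q\beta=\int_{-\infty}^\xi e^qn_0\,d\eta.$$
Then $q_t=AB$ is bounded, $A\to0$ as $\xi\to+\infty$, and $AB_\xi=0$ by \eqref{an}. Differentiating under the integral sign, we get
$$B_t=\int_{-\infty}^\xi ABB_\eta\,d\eta=0,$$
$$A_t=\int_\xi^\infty ABA_\eta\,d\eta=\frac12\int_\xi^\infty(A^2B)_\eta\,d\eta=-\frac12A^2B.$$
Thus $q_{tt}=-\frac12q_t^2$, which says that $e^{q/2}$ is affine in $t$:
$$e^{q(t,\xi)/2}=e^{\xi/2}+\frac t2h(\xi),\qquad h(\xi)\triangleq e^{\xi/2}W_0(\xi).$$
The left side is positive and increasing in $\xi$ for every $t\ge0$. Dividing by $t$ and letting $t\to\infty$, we see that $h$ is nonnegative and nondecreasing.

Suppose that $h(\xi_0)>0$. Then $a(0,\cdot)$ has no zero on $[\xi_0,\infty)$, so $n_0=0$ there by \eqref{an}. On this half-line $b(0,\xi)=Ce^{-\xi}$, and $h(\xi)=Ce^{-\xi/2}a(0,\xi)\to0$ as $\xi\to\infty$. This contradicts $h(\xi)\ge h(\xi_0)$. Hence $W_0\equiv0$.
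\end{proof}

\begin{remark}
Suppose that $m_0$ and $n_0$ are both nonzero and each has a fixed sign. Then $W_0\equiv0$ means that $\operatorname{supp}m_0\subset(-\infty,x_0]$ and $\operatorname{supp}n_0\subset[x_0,\infty)$ for some $x_0$. This is the sufficient condition for global existence of Zhang and Yin \cite{ZY}, in whose convention $m$ and $n$ are interchanged. For such integrable data, Theorem \ref{t:sign} shows that it is also necessary.
\end{remark}

We turn to Eq.\eqref{forq}, which by uniqueness is the system \eqref{sqq} with $n_0=m_0$. Here $H_3=\int(u^2+u_x^2)\,dx$, so Theorem \ref{t:main} covers every nonzero $m_0\in H^s\cap L^1$. If $m_0\notin L^1$, neither Lemma \ref{l:L1} nor \eqref{slow} is available. We use instead the following estimates, which involve only the conserved function $D$.

\begin{lemma}\label{l:pos}
Let $n=m\in L^2$ be real, and put $d(r)\triangleq D(-r^2)$ for $r>0$. Let $(f,g)$ be either $(f_-,g_-)$ or $(f_+,g_+)$. Then:

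(i) $d(r)\ge1$ and $2r^2\int_\R g(x,-r^2)^2\,dx=d(r)^2-1$;

(ii) $|f(x,z)|\le1$ for all real $z\ge0$;

(iii) $\max\{|f(x,z)|,\,r|g(x,z)|\}\le d(r)+2r|g(x,-r^2)|$ for $|z|\le r^2$;

(iv) $|D(z)|\le d(r)$ for $|z|\le r^2$, and $\log d(r)=o(r^2)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The reflection $x\mapsto-x$ interchanges the two pairs and preserves $D$, so we take $(f,g)=(f_-,g_-)$.

At $z=-r^2$ the functions $f,g$ are real, $f_x=r^2mg$ and $g_x=mf-g$. Hence
$$(f^2-r^2g^2)_x=2r^2g^2.$$
So $f^2-r^2g^2$ is nondecreasing, with limits $1$ and $d(r)^2$ at $\mp\infty$. In particular $f$ has no zero, and therefore $f\ge1$. This proves (i), and also
\begin{equation}\label{fg}
r|g|<f\le d(r)+r|g|\qquad\text{at }z=-r^2.
\end{equation}

For $\zeta\in\C$ put $P(x,\zeta)\triangleq f(x,-\zeta^2)+\zeta g(x,-\zeta^2)$. Then $P(x,0)=1$ and
$$P_x(x,\zeta)=\big(\zeta m-\tfrac12\big)P(x,\zeta)+\tfrac12P(x,-\zeta).$$
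Assume for the moment that $m=0$ on $(-\infty,x_0)$, so that $P(x_0,\cdot)=1$. For $x>x_0$, iteration of Duhamel's formula gives the absolutely convergent series
\begin{equation}\label{fk}
P(x,\zeta)=e^{-\frac{x-x_0}2}\sum_{k\ge0}2^{-k}\int_{x_0<y_1<\dots<y_k<x}e^{\zeta X_k}\,dy_1\cdots dy_k,
\end{equation}
where
$$X_k=\int_{x_0}^x(-1)^{\#\{j:\,y_j>y\}}m(y)\,dy\in\R.$$
(This is the Feynman-Kac formula for the telegraph process of \cite{Kac}.) The weights in \eqref{fk} are positive. Consequently
\begin{equation}\label{ridge}
|P(x,\zeta)|\le P(x,\re\zeta),\quad\text{and }P(x,\cdot)\text{ is convex on }\R.
\end{equation}
For general $m$, apply this to $m\mathbf 1_{(x_0,\infty)}$ and let $x_0\to-\infty$. By the continuity in Lemma \ref{l:jost}(i), \eqref{ridge} remains true.

At $z=-\zeta^2$, the quantities $f$ and $\zeta g$ are the half sum and the half difference of $P(x,\zeta)$ and $P(x,-\zeta)$. Taking $\zeta$ imaginary in \eqref{ridge} proves (ii). For $|\zeta|=r$, \eqref{ridge} and \eqref{fg} give
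$$|P(x,\pm\zeta)|\le\max\{P(x,r),P(x,-r)\}\le d(r)+2r|g(x,-r^2)|.$$
This proves (iii) for $|z|=r^2$, and the maximum principle extends it to the disc. Letting $x\to+\infty$ gives the first part of (iv).

Finally, let $\omega=g/f$ at $z=-r^2$. Then $|\omega|<1/r$ by \eqref{fg}, and
$$\omega_x+\omega=m(1-r^2\omega^2),\qquad(\log f)_x=r^2m\omega.$$
The first equation shows that $|\omega|\le\phi$, where $\phi(x)=\int_{-\infty}^xe^{y-x}|m(y)|\,dy$ belongs to $L^2$. The second then gives
$$0\le\frac{\log d(r)}{r^2}\le\int_\R|m|\min\{1/r,\phi\}\,dx.$$
The right side tends to zero as $r\to\infty$ by dominated convergence.
\end{proof}

\begin{theorem}\label{t:forq}
Let $m_0\in H^s$ with $s>\frac12$, and $m_0\not\equiv0$. Then the corresponding solution of Eq.\eqref{forq} blows up in finite time.
\end{theorem}

\begin{proof}
Suppose that $T=\infty$. By Lemma \ref{l:evol}, Lemma \ref{l:pos} applies at all times with the same function $d$.

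\medskip
\noindent{\it Step 1. The fastest zeros.} Write $w(z)=\re\frac1{2z}$. If $w\le0$ at every zero of $D$, then Lemma \ref{l:pj} with $\sigma=0$ and Lemma \ref{l:pos}(iv) give
$$0<\int_\R(u_0^2+u_{0,x}^2)\,dx=-D'(0)\le\frac{4\log d(r)}{r^2}\to0\quad(r\to\infty),$$
which is impossible. So $w$ is positive at some zero. Since $w(z)\to0$ as $|z|\to\infty$, it attains a maximum $w_*>0$ over the zeros of $D$, on a finite nonempty set $Z_*$. For the same reason we can choose $0<w_1<w_2<w_*$ such that $w<w_1$ at every zero outside $Z_*$.

\medskip
\noindent{\it Step 2. A factorization of $D$.} Let $(r_l)_{l\ge1}$ enumerate the positive rationals, and set
$$\Theta(t,x)\triangleq\sum_{l\ge1}\frac{r_l^2}{2^l\,d(r_l)^2}\,\big(g_-^2+g_+^2\big)(t,x,-r_l^2)\ge0.$$
By Lemma \ref{l:pos}(i), $\int_\R\Theta(t,x)\,dx\le1$ for all $t$. So for each integer $k\ge1$ there is a point
$$x_k\in[w_1k,w_2k]\qquad\text{with}\qquad\Theta(k,x_k)\le\frac2{(w_2-w_1)k}.$$
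Put $f_\pm^k(z)=f_\pm(k,x_k,z)$ and $g_\pm^k(z)=g_\pm(k,x_k,z)$. Then $g_\pm^k(-r^2)\to0$ for every rational $r>0$.

By Lemma \ref{l:pos}(iii), these four sequences of entire functions are locally bounded. Montel's theorem gives a subsequence along which all four converge locally uniformly. The limits of $g_\pm^k$ vanish on a dense subset of the negative axis, hence identically. Let $F_\pm$ be the limits of $f_\pm^k$. From \eqref{D} we get
\begin{equation}\label{fact}
D=F_-F_+,\qquad F_\pm(0)=1.
\end{equation}
From Lemma \ref{l:pos}(ii) and (iii) we get, for rational $r>0$,
\begin{equation}\label{Fb}
|F_+|\le1\ \text{ on }[0,\infty),\qquad\max_{|z|\le r^2}|F_+(z)|\le d(r).
\end{equation}

\medskip
\noindent{\it Step 3. The zero set of $F_+$ is $Z_*$.} Let $z_0\in Z_*$. The second function in \eqref{couple} vanishes at $z_0$, so
$$|f_+^k(z_0)|=\frac{e^{x_k-w_*k}}{|c(z_0)|}\,|g_-^k(z_0)|\le Ce^{-(w_*-w_2)k}\to0.$$
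Thus $F_+(z_0)=0$.

Now let $z_0\notin Z_*$ be a zero of $D$ of multiplicity $\ell$. On a small closed disc around $z_0$ we have $w(z)<w_1$, and hence $|e^{k/(2z)-x_k}|\le1$. Along our subsequence, therefore,
$$f_-^k(z)-c(z)e^{\frac k{2z}-x_k}zg_+^k(z)\to F_-(z)$$
uniformly on this disc. By Lemma \ref{l:evol}, each function on the left vanishes at $z_0$ to order at least $\ell$. So does $F_-$, and \eqref{fact} forces $F_+(z_0)\ne0$. By \eqref{fact} again, $F_+$ does not vanish where $D\ne0$.

\medskip
\noindent{\it Step 4. Conclusion.} By \eqref{Fb} and Lemma \ref{l:pos}(iv),
$$\log\max_{|z|\le R}|F_+(z)|=o(R)\qquad\text{as }R\to\infty.$$
As $F_+$ has finitely many zeros, Hadamard's theorem gives $F_+(z)=e^{\lambda z}Q(z)$ with a polynomial $Q$, and the growth bound forces $\lambda=0$. A polynomial bounded on $[0,\infty)$ is constant, so $F_+\equiv1$. But $F_+$ vanishes on the nonempty set $Z_*$. This contradiction shows that $T<\infty$.
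\end{proof}

\begin{remark}
(1) Eq.\eqref{forq} is invariant under $u(t,x)\mapsto u(-t,-x)$. Hence every nonzero $u_0\in H^{s+2}$, $s>\frac12$, leads to blow-up in both time directions. The theorem concerns the equation on the line with zero background and no linear dispersion.

(2) For the full system \eqref{sqq} our classification is not complete. Among integrable data with $W_0\not\equiv0$, we have not decided the case in which both momenta change sign and $D$ has no zero off the imaginary axis. Such data satisfy the infinitely many equations $D_1=D_3=D_5=\dots=0$. We have also not treated general nonintegrable pairs $(m_0,n_0)$.
\end{remark}

We close with the blow-up rate. The fact that $J$ vanishes somewhere at time $T$ appears in \cite{GL} for compactly supported solutions of Eq.\eqref{forq}; see also \cite{KR}. We combine it with the analyticity of the characteristics in time, which we obtain by the standard device of solving the Lagrangian equation in a complex Banach space.

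\begin{theorem}\label{t:rate}
Let $m_0,n_0\in H^s\cap L^1$ with $s>\frac12$, and suppose that $T<\infty$. Then there are $\xi_*\in\R$, an integer $k\ge1$ and a constant $C_*\in(0,\infty)$ such that
$$\lim_{t\to T^-}(T-t)M(t,q(t,\xi_*))=-k,$$
$$\lim_{t\to T^-}(T-t)^k\big(|m|+|n|\big)(t,q(t,\xi_*))=C_*.$$
In particular,
$$\limsup_{t\to T^-}\Big((T-t)\inf_{x\in\R}M(t,x)\Big)\le-1.$$
\end{theorem}

\begin{proof}
Since $T<\infty$, we have $\Lambda>0$. Put $\delta=(8e^4\Lambda)^{-1}$ and fix $t_0\in[0,T)$ with $T-t_0<\delta$. On the space $C_b$ of bounded continuous complex functions, define
$$\mathcal A[p](\xi)=\int_\xi^\infty e^{q(t_0,\xi)-q(t_0,\eta)}e^{p(\xi)-p(\eta)}m_0(\eta)\,d\eta,$$
$$\mathcal B[p](\xi)=\int_{-\infty}^\xi e^{q(t_0,\eta)-q(t_0,\xi)}e^{p(\eta)-p(\xi)}n_0(\eta)\,d\eta.$$
These are holomorphic maps of $C_b$ into itself. On the unit ball, their product is bounded by $e^4\Lambda$ and has Lipschitz constant at most $4e^4\Lambda$. Picard iteration therefore gives a holomorphic solution of
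$$p_t=\mathcal A[p]\,\mathcal B[p],\qquad p(t_0)=0,$$
in the complex disc $|t-t_0|<\delta$. By \eqref{lag}, \eqref{albe} and uniqueness, $p(t)=q(t,\cdot)-q(t_0,\cdot)$ for $t_0\le t<T$. So $\alpha=\mathcal A[p]$ and $\beta=\mathcal B[p]$ extend analytically past $t=T$, with values in $C_b$. The same is then true of
$$J=1+n_0\int_0^t\alpha\,d\tau-m_0\int_0^t\beta\,d\tau.$$

This formula also shows that $J\to1$ as $|\xi|\to\infty$, uniformly on $[0,T]$. If $J(T,\cdot)$ had no zero, $J$ would have a positive lower bound on $[0,T]\times\R$. Then $m$ and $n$ would be bounded by Lemma \ref{l:flow}, contrary to Theorem \ref{t:lwp}. Hence $J(T,\xi_*)=0$ for some $\xi_*$, and the formula for $J$ shows that $|m_0(\xi_*)|+|n_0(\xi_*)|>0$.

The function $J(\cdot,\xi_*)$ is analytic near $T$ and positive before $T$. Thus $J(t,\xi_*)=(T-t)^k\psi(t)$ with an integer $k\ge1$ and an analytic function $\psi$ such that $\psi(T)>0$. Both limits now follow from
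$$M(t,q)=\frac{J_t}J,\qquad\big(|m|+|n|\big)(t,q)=\frac{|m_0|+|n_0|}J.\qedhere$$
\end{proof}

\begin{remark}
In \cite[Theorem 4.3]{YQZ} the bound $-1$ is obtained for a lower limit, and only when $T$ equals the upper bound found there. Theorem \ref{t:rate} applies to every blow-up with integrable momenta.
\end{remark}

\end{document}
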